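# The Coupled Derivative Nonlinear Schrödinger Systems and the Miura Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how many nonlocal variables are needed to transform a coupled derivative nonlinear Schrödinger (DNLS) system into the coupled NLS system. Transformations of any differential order are allowed. The minimal number is $N^2$ for the $N$-component Kaup-Newell system. For its version on a Hermitian symmetric space it is the dimension of the isotropy algebra. For $N\ge2$ the two known types of coupled DNLS systems are not equivalent by quadratures, which proves a suggestion of Hisakado. His system is the only nonlinear $GL(N)$-invariant DNLS system with a local Miura transformation to the coupled NLS system.

**Key Words:** coupled DNLS equations, Miura transformation, Bäcklund transformation, non-abelian gauge transformation

## 1 Introduction

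The Bäcklund chain of the coupled Davey-Stewartson (DS) system produces integrable equations in $1+1$ dimensions. In this way Hisakado [1] found a coupled DNLS system of Chen-Lee-Liu (CLL) type, with two Miura transformations (MT) to the coupled NLS system. He stated without proof that the coupled Kaup-Newell (KN) system has no such MT. He also suggested that the two types are not gauge equivalent, although they are for one component [2, 3].

Later work has been constructive. Tsuchida and Wadati [4] found two vector CLL systems. A scalar gauge factor links the first to the coupled NLS system and the second to the KN system. They then connected the seven Lax-integrable matrix systems of Olver and Sokolov [5] by non-abelian gauge transformations [6]. Thus the two types do become equivalent when path-ordered exponentials are admitted, and it was remarked in [6] that these factors have no closed form. Further classifications and transformations appear in [7, 8, 9]. To our knowledge, no lower bound on the nonlocality of an arbitrary transformation between these systems has been proved. Igonin's criterion [10] can exclude all Bäcklund transformations between two equations, but here such transformations exist.

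In this paper we find the exact number of nonlocal variables, for vector and matrix systems and on all irreducible Hermitian symmetric spaces. It shows that the gauge transformation of [6] cannot be improved. We also determine the classes of systems modulo quadratures, and prove that Hisakado's system is unique.

We borrow the formal diagonalization of the linearized equation from the symmetry approach [11]. Its subleading coefficient is a matrix analogue of a canonical density, similar to Dencker's connection [12]. The use of commutators goes back to Wahlquist and Estabrook [13]. The new step is to follow the first two subleading coefficients through a transformation whose leading symbol may be degenerate.

Section 2 introduces the systems. Section 3 defines the MT and states the results. In section 4 we compare linearized equations, and in section 5 we count nonlocal variables. Sections 6 and 7 treat quadratures and local transformations. Section 8 contains some remarks.

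## 2 Coupled DNLS Systems

The constructions in this section are essentially known [1, 4, 6, 14, 15, 16]. We give them in a uniform notation.

Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be a graded complex simple Lie algebra, with $W=\mathfrak g_1$ of dimension $n>0$. Such gradings correspond to irreducible Hermitian symmetric spaces. It is standard that $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_{-1}]$ is reductive and acts faithfully on $W$, and that its one-dimensional centre acts by scalars. We regard $\mathfrak g_0$ as a subalgebra of $\mathrm{End}\,W$. By Cartan's criterion the form $\mathrm{tr}(hh')$ is nondegenerate on $\mathfrak g_0$. For $h\in\mathfrak g_0$ and $\xi\in\mathfrak g_{\pm1}$ we write $h\xi=[h,\xi]$.

For $\mathfrak g=sl(p+q)$, the elements $Q\in\mathfrak g_1$ and $R\in\mathfrak g_{-1}$ are $p\times q$ and $q\times p$ matrices, and $[Q,R]\xi=QR\xi+\xi RQ$ for $\xi\in W$. The vector case is $p=N$, $q=1$.

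The coupled NLS system [14] is

$$u_t=u_{xx}+[u,v]u,\qquad -v_t=v_{xx}-[u,v]v. \tag{2.1}$$

We set

$$u=U,\qquad v=V_x+\tfrac12[U,V]V, \tag{2.2}$$

and consider

$$U_t=U_{xx}+[U,v]U,\qquad -V_t=v_x-[U,v]V+\tfrac12[U_x,V]V. \tag{2.3}$$

For matrices this reads

$$U_t=U_{xx}+2UV_xU-2UVUVU,\qquad -V_t=V_{xx}-2VU_xV-2VUVUV.$$

It is of Gerdjikov-Ivanov type. In the vector case it is Hisakado's system, with the misprints of [1] corrected.

The map (2.2) sends (2.3) to (2.1). To see this, put $X=v-u$ and $Y=[u,v]-u_x-v_x$. By the first equation of (2.3), the curvature is

$$X_t-Y_x+[X,Y]=v_t+v_{xx}-[u,v]v\in\mathfrak g_{-1}.$$

The gauge transformation by $e^V$ leaves this element fixed. It changes $(X,Y)$ into $(-U-a,\,-U_x-j)$, where

$$a=[U,V],\qquad j=[U_x,V]-[U,v].$$

The new pair lies in $\mathfrak g_0\oplus\mathfrak g_1$, so the curvature vanishes. This gives (2.1), and also

$$a_t-j_x=[a,j]. \tag{2.4}$$

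Next let $A=A(Q,R)$ be bilinear and $K(Q,R)$ a homogeneous quartic polynomial, both with values in $\mathfrak g_0$. Put

$$J=A(Q_x,R)-A(Q,R_x)+K(Q,R).$$

With $G$ in the group of $\mathfrak g_0$, we substitute

$$U=GQ,\quad V=GR,\qquad G_x=-GA,\quad G_t=-GJ \tag{2.5}$$

in (2.3). The factor $G$ cancels, and we obtain

$$\begin{aligned}
Q_t&=Q_{xx}-2AQ_x-2A(Q,R_x)Q+[Q,R_x]Q+\cdots,\\
-R_t&=R_{xx}-2AR_x-2A(Q_x,R)R+[Q_x,R]R+\cdots,
\end{aligned}\tag{2.6}$$

where the dots are quintic terms without derivatives. We call (2.6) a *gauge DNLS system* if it implies the compatibility condition

$$A_t-J_x+[A,J]=0. \tag{2.7}$$

The seven Lax-integrable systems of [5] are of this kind, by the transformations of [6].

Let $\mathfrak h\subset\mathfrak g_0$ be the Lie algebra generated by the values of $A$. By (2.7), $K_x-[A,K]\in\mathfrak h$. Separating the terms with a derivative gives $K_x\in\mathfrak h$, and hence $K\in\mathfrak h$. Thus $G$ can be taken in the connected group with Lie algebra $\mathfrak h$.

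We now give the main examples. Let $\pi:\mathfrak g_0\to\mathfrak g_0$ be the projection onto a semisimple ideal, possibly zero, plus a multiple of the projection onto the centre. It is a homomorphism commuting with the adjoint action.

Take a formal power series solution of (2.3). By (2.4), the equations $G_x=-\pi(a)G$, $G_t=-\pi(j)G$ are compatible. Then $Q=G^{-1}U$ and $R=G^{-1}V$ satisfy (2.5) with

$$A=\pi[Q,R],\qquad J=\pi(G^{-1}jG).$$

This $J$ is a polynomial in $Q,R,Q_x,R_x$ of the required form. The $x$-derivatives of $Q,R$ at one point can be prescribed arbitrarily, so (2.7) follows identically from (2.6). We have a gauge DNLS system with $\mathfrak h=\pi(\mathfrak g_0)$.

For $\pi=1$ we find $K=-\frac32[AQ,R]$. The identities

$$[AQ,R]=-[Q,AR],\qquad [AQ,R]Q=A^2Q,\qquad [AQ,R]R=-A^2R$$

cancel the quintic terms. The result is Fordy's KN system [15],

$$Q_t=Q_{xx}-([Q,R]Q)_x,\qquad -R_t=R_{xx}-([Q,R]R)_x. \tag{2.8}$$

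For matrices, with $\rho=\mathrm{tr}\,QR$, the examples are

$$A\xi=\epsilon_1QR\xi+\epsilon_2\,\xi RQ+\kappa\rho\,\xi,\qquad \epsilon_1,\epsilon_2\in\{0,1\},\quad\kappa\in\mathbb C. \tag{2.9}$$

Here $\mathfrak h$ is the sum of $\epsilon_1sl(p)\oplus\epsilon_2sl(q)$ and the scalars. The scalars are absent exactly when $\kappa+\epsilon_1/p+\epsilon_2/q=0$.

In the vector case $\epsilon_2$ is absorbed into $\kappa$. Writing $\epsilon=\epsilon_1$ and $s=\epsilon+\kappa$, we have

$$\begin{aligned}
Q_t&=Q_{xx}-2\kappa\rho Q_x-2\epsilon(RQ_x)Q+2(1-s)(R_xQ)Q-(s-1)(s-2)\rho^2Q,\\
-R_t&=R_{xx}+2\kappa\rho R_x+2\epsilon(R_xQ)R-2(1-s)(RQ_x)R-(s-1)(s-2)\rho^2R.
\end{aligned}\tag{2.10}$$

The values $(\epsilon,\kappa)=(0,0),(0,1),(1,0),(1,1)$ give, in this order, Hisakado's system, the first and second CLL systems of [4], and the KN system.

## 3 Miura Transformations

We consider systems

$$Q_t=Q_{xx}+\Phi,\qquad -R_t=R_{xx}+\Psi, \tag{3.1}$$

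where $Q$ and $R$ have $n$ components each, and $\Phi,\Psi$ are analytic functions of $x,t,Q,R,Q_x,R_x$. We say that (3.1) is of *NLS type* if $\Phi$ does not depend on $Q_x$. Both (2.1) and (2.3) are of NLS type. We write $Q_k,R_k$ for the $k$-th $x$-derivatives.

A system of $r$ *nonlocal variables*, or covering [17], is given by equations

$$w_{i,x}=\varphi_i,\qquad w_{i,t}=\psi_i,\qquad i=1,\dots,r,$$

which are compatible by virtue of (3.1). Here $\varphi_i,\psi_i$ are analytic functions of $x,t,w$ and finitely many $Q_k,R_k$. The variables are *quadratures* if $\varphi_i,\psi_i$ do not depend on $w_i,\dots,w_r$.

All considerations are local. Let $F$ be the field of meromorphic germs, at a fixed point, of functions of finitely many of the variables $x,t,w,Q_k,R_k$. The total derivatives $D=D_x$ and $D_t$ are commuting derivations of $F$. Let $\delta$ be the differential at fixed $x,t$.

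An *MT with $r$ nonlocal variables* is a pair $\hat Q,\hat R$ of analytic elements of $F^n$ which satisfies a second system of the form (3.1). We require the components of all $\delta\hat Q_k,\delta\hat R_k$ to be linearly independent over $F$. This excludes maps whose image obeys an additional differential relation, such as $\hat Q=\hat R=0$.

There is no restriction on the differential order. The definition includes Bäcklund transformations and gauge transformations. Since $\hat Q,\hat R$ are arbitrary functions of $w$, quadratures include exponentials of integrals. An MT is *local* if $r=0$.

For a gauge DNLS system, let $\mu$ be the largest dimension of a composition factor of the $\mathfrak h$-module $W$. For a system of NLS type put $\mu=1$. Hats refer to the target system. We shall prove the following.

**(I)** *An MT from a gauge DNLS system to any system of NLS type needs at least $\dim\mathfrak h$ nonlocal variables. There is an MT to (2.1) with exactly this number.*

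**(II)** *If there is an MT by quadratures from a gauge DNLS system to a gauge DNLS system or a system of NLS type, then $\mu\le\hat\mu$. Two systems (2.9) of the same size have MT by quadratures in both directions if and only if they have the same value of $p^{\epsilon_1}q^{\epsilon_2}$.*

**(III)** *Let $N\ge2$. Among the nonlinear $GL(N)$-invariant DNLS systems (7.1) below, Hisakado's system is the only one, up to a rescaling of $Q$, with a local MT to the vector system (2.1).*

The existence part of (I) follows from section 2. We use coordinates of $G$ as nonlocal variables and compose (2.5) with (2.2). For fixed $G$, the $U_k,V_k$ are invertible triangular functions of the $Q_k,R_k$. Moreover $u_k=U_k$, and $v_k$ is $V_{k+1}$ plus terms of lower order. Hence the differentials are independent.

## 4 Linearized Equations

Let $\mathcal P=F((D^{-1}))$ be the skew field of pseudo-differential operators, and $\mathcal O$ the subring of operators of order at most zero.

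Let $\Omega$ be the $F$-space spanned by the components of $\delta Q_k,\delta R_k,\delta w$. The total derivatives act on it and commute with $\delta$. The components of $\delta Q,\delta R$ generate a free $F[D]$-submodule, and the quotient has finite dimension $r$ over $F$.

The ring $F[D]$ is an Ore domain whose skew field of fractions lies in $\mathcal P$. Therefore tensoring with $\mathcal P$ is exact and kills this quotient. It follows that the components of $\delta Q,\delta R$ form a $\mathcal P$-basis of $\mathcal P\otimes_{F[D]}\Omega$. For an MT, the components of $\delta\hat Q,\delta\hat R$ generate a free submodule of the same rank $2n$. They form another basis. The derivation $D_t$ acts on the tensor product by the Leibniz rule.

The linearization of (3.1) is

$$D_t\delta Q=\ell_{11}\delta Q+\ell_{12}\delta R,\qquad D_t\delta R=\ell_{21}\delta Q+\ell_{22}\delta R.$$

Here $\ell_{11}=D^2+\cdots$ and $\ell_{22}=-D^2+\cdots$, while $\ell_{12},\ell_{21}$ have order at most one. The equation

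$$b_t+\ell_{12}+b\ell_{22}-\ell_{11}b-b\ell_{21}b=0$$

determines $b=\frac12\Phi_{R_x}D^{-1}+\cdots$ recursively. Indeed, a term $b_kD^k$ first contributes $-2b_kD^{k+2}$. Then $\xi=\delta Q+b\,\delta R$ satisfies $D_t\xi=L\xi$, where

$$L=\ell_{11}+b\ell_{21}=\ell_{11}-\tfrac12\Phi_{R_x}\Psi_{Q_x}+O(D^{-1}). \tag{4.1}$$

In the same way we obtain $\eta=\delta R+O(D^{-1})\delta Q$ with $D_t\eta=L_-\eta$ and $L_-=-D^2+\cdots$. The pair $(\xi,\eta)$ is again a basis. We write

$$L=(D-A)^2+B+O(D^{-1}),\qquad A=-\tfrac12\Phi_{Q_x}. \tag{4.2}$$

For (2.6) this is the same $A$ as before. For a system of NLS type, $A=0$.

The transition matrix between $(\xi,\eta)$ and $(\hat\xi,\hat\eta)$ is block diagonal. For example, its upper right block $Y$ satisfies $LY=Y_t+Y\hat L_-$. The leading terms of the two sides have opposite signs, so $Y=0$. Thus $\xi=T\hat\xi$ with $T\in GL_n(\mathcal P)$, and

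$$\hat L=L^T,\qquad\text{where}\quad L^P=P^{-1}LP-P^{-1}P_t. \tag{4.3}$$

An element of $GL_n(\mathcal O)$ has the form $P=P_0(1+\Pi D^{-1}+\cdots)$ with $P_0\in GL_n(F)$. Comparing the orders one and zero, we find that $L^P$ has the form (4.2) with coefficients

$$\begin{aligned}
A'&=P_0^{-1}AP_0-P_0^{-1}P_{0,x},\\
B'&=P_0^{-1}BP_0-P_0^{-1}P_{0,t}+2(\Pi_x-[A',\Pi]).
\end{aligned}\tag{4.4}$$

The leading coefficient of $T$ itself may be singular, so we use the Smith form

$$T=P\Delta S,\qquad P,S\in GL_n(\mathcal O),\qquad \Delta=\mathrm{diag}(D^{k_1},\dots,D^{k_n}).$$

To obtain it, move an entry of maximal order to the corner, clear its row and column by operations over $\mathcal O$, and repeat.

Put $L'=L^P$ and $L''=\hat L^{S^{-1}}$. By (4.3),

$$(L'-D^2)_{ij}=D^{k_i}(L''-D^2)_{ij}D^{-k_j}. \tag{4.5}$$

We introduce the matrix algebras

$$\mathfrak p=\{M: M_{ij}=0\text{ if }k_i<k_j\},\qquad \mathfrak n=\{M: M_{ij}=0\text{ if }k_i\le k_j\},$$

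over $\mathbb C$ or $F$ according to the context. Note that $[\mathfrak p,\mathfrak n]\subset\mathfrak n$ and $\mathrm{tr}(\mathfrak p\,\mathfrak n)=0$.

Both $L'-D^2$ and $L''-D^2$ have order at most one. Hence (4.5) shows that $A'\in\mathfrak p$, that $A''$ lies in the transposed algebra $\mathfrak p^{\top}$, and that their diagonal blocks agree. Consider chains of $F$-subspaces of $F^n$ stable under a connection. By the Jordan-Hölder theorem we conclude that

$$D-A\ \text{ and }\ D-\hat A\ \text{ have the same composition factors over }F. \tag{4.6}$$

Suppose now that $\hat A=0$. Let $S_0$ be the leading coefficient of $S$. Then $S_{0,x}=A''S_0$ with $A''\in\mathfrak p^{\top}$. So, for each $l$, the span of the rows of $S_0$ with $k_i\ge l$ is stable under $D$.

A $D$-stable subspace has a basis annihilated by $D$. Indeed, the derivative of a reduced echelon basis vector lies in the subspace and vanishes in all pivot columns. Choosing such bases along the flag, we find an invertible $E\in\mathfrak p^{\top}$ with $D(ES_0)=0$.

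Since $\Delta E^{-1}\Delta^{-1}\in GL_n(\mathcal O)$, we may replace $S$ by $ES$ and $P$ by $P\Delta E^{-1}\Delta^{-1}$. Then $S_{0,x}=0$ and $A''=0$. Now (4.5) says that $(L'-D^2)_{ij}$ has order at most $k_i-k_j$. Therefore

$$A'\in\mathfrak n,\qquad B'\in\mathfrak p. \tag{4.7}$$

Finally suppose that $A=\hat A=0$. The diagonal entries of (4.5) give $\mathrm{tr}\,B'=\mathrm{tr}\,B''$. Both $\det S_0$ and $\det P_0$ are annihilated by $D$, the latter because $\mathrm{tr}\,A'=0$. The same holds for their logarithmic $t$-derivatives, and any $c$ with $Dc=0$ equals $D(xc)$. Taking traces in (4.4), we obtain

$$\mathrm{tr}\,B-\mathrm{tr}\,\hat B\in DF. \tag{4.8}$$

## 5 Nonlocal Variables

We first construct derivations which act only on the nonlocal variables. Let $z^2=0$ and

$$\mathcal A=A(Q,R)+z\bigl(\Lambda(Q,R_x)+\Theta(Q,R)\bigr), \tag{5.1}$$

where $A,\Lambda$ are bilinear matrix functions and $\Theta$ is a polynomial matrix function.

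For a constant vector $e$, let $\partial_k^e$ be the derivative with respect to $Q_k$ in the direction $e$. Define $\partial_k^f$ similarly for $R_k$, and put $\partial_k=0$ for $k<0$. A derivation $\sum Z_i\,\partial/\partial w_i$ is called *vertical*.

Fix $m\ge2$. Let $\mathcal L$ be the complex Lie algebra of operators generated by $D-\mathcal A$ and all $\partial_m^e,\partial_m^f$. For either type of direction define

$$\mathcal N_m=\partial_m,\qquad \mathcal N_{k-1}=[\mathcal N_k,D-\mathcal A].$$

By descending induction,

$$\mathcal N_k=\partial_k+Z_k-M_k,\qquad M_{k-1}=\partial_k\mathcal A-DM_k+[\mathcal A,M_k],$$

where $Z_k$ is vertical and the matrix $M_k$ does not depend on $w$. From (5.1),

$$M_k^e=0\ \ (k\ge0),\quad M_{-1}^e=\partial_0^e\mathcal A,\qquad M_k^f=0\ \ (k\ge1),\quad M_0^f=z\Lambda(Q,f).$$

Consequently $\mathcal L$ contains

$$[\mathcal N_0^f,\mathcal N_{-1}^e]=Z-A(e,f)-z(\cdots), \tag{5.2}$$

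$$[\mathcal N_1^f,\mathcal N_{-1}^e]=Z'-z\Lambda(e,f). \tag{5.3}$$

Here $Z,Z'$ are vertical, and the omitted matrix does not depend on $w$. Taking commutators of (5.2), we get an operator $Z-h-z(\cdots)$ in $\mathcal L$ for every $h\in\mathfrak h$.

We apply this to an MT from a gauge DNLS system to a system of NLS type. Define the matrix $C$ by $C\xi=A(\xi,R)Q$. Since $W$ is abelian, $[\xi,R_x]Q=[Q,R_x]\xi$. The linearization of (2.6) therefore has

$$\ell_{11}=D^2-2AD-2C_x-2A(Q,R_x)+2[Q,R_x]+\cdots,$$

where the dots are quartic terms without derivatives. The correction in (4.1) is of the same kind, and $A_x-J=2A(Q,R_x)-K$. Hence

$$B-J+2(C_x-[A,C])=2\bigl([Q,R_x]+\Theta\bigr), \tag{5.4}$$

with a quartic polynomial $\Theta(Q,R)$. We use this $\Theta$ in (5.1), together with $\Lambda(Q,R_x)=[Q,R_x]$.

Take $P$ as in (4.7), and set

$$\nabla=D-\mathrm{ad}\,A',\qquad J'=P_0^{-1}JP_0-P_0^{-1}P_{0,t}.$$

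By (2.7), $\nabla J'=A'_t$, so that $\nabla(xJ')=J'+xA'_t$. Then (4.4) gives

$$P_0^{-1}(B-J)P_0=B'+xA'_t-\nabla(xJ'+2\Pi). \tag{5.5}$$

We put

$$\Gamma=P_0(1+z\Sigma),\qquad \Sigma=P_0^{-1}CP_0-\Pi-\tfrac12xJ'.$$

From (5.4) and (5.5),

$$\begin{aligned}
\Gamma^{-1}(D-\mathcal A)\Gamma
&=D-A'-z\Bigl(P_0^{-1}([Q,R_x]+\Theta)P_0-\nabla\Sigma\Bigr)\\
&=D-A'-\tfrac z2\,(B'+xA'_t).
\end{aligned}$$

By (4.7), the matrix part lies in the Lie algebra $\mathfrak q=\mathfrak n+z\mathfrak p$.

Choose $m$ larger than the differential order of $\Gamma$. Then $\Gamma$ conjugates every generator of $\mathcal L$ into a derivation plus an element of $\mathfrak q$. This property is preserved by commutators. Thus every $Z-M\in\mathcal L$ with vertical $Z$ satisfies

$$\Gamma^{-1}M\Gamma-\Gamma^{-1}Z(\Gamma)\in\mathfrak q. \tag{5.6}$$

We can now count. Choose operators $Z-h-z(\cdots)$ in $\mathcal L$, with $h$ running over a basis of $\mathfrak h$. The elements $\Lambda(e,f)=[e,f]$ span $\mathfrak g_0$. By (5.3), we can also choose operators $Z'-zh'$ with $h'$ running over a basis of $\mathfrak g_0$. All these operators span a complex space of dimension $\dim\mathfrak h+\dim\mathfrak g_0$.

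Evaluate at a generic point, where the coefficients are regular and $P_0$ is invertible. The vanishing of the vertical part at this point imposes at most $r$ linear conditions. They define a subspace $\mathcal V$ with

$$\dim\mathcal V\ge\dim\mathfrak h+\dim\mathfrak g_0-r. \tag{5.7}$$

For an element of $\mathcal V$, (5.6) becomes $\Gamma^{-1}M\Gamma\in\mathfrak q$ at the point. Let $\mathfrak n_1=P_0\mathfrak nP_0^{-1}$ and $\mathfrak p_1=P_0\mathfrak pP_0^{-1}$ there. The $z^0$ part of $M$ lies in $\mathfrak h\cap\mathfrak n_1$. If it is zero, the element is a combination of operators of the second kind. In that case $M=zh'$ with $h'\in\mathfrak g_0\cap\mathfrak p_1$, and $h'$ determines the element. Hence

$$\dim\mathcal V\le\dim(\mathfrak h\cap\mathfrak n_1)+\dim(\mathfrak g_0\cap\mathfrak p_1)\le\dim\mathfrak g_0. \tag{5.8}$$

The last inequality holds because the two subspaces of $\mathfrak g_0$ are orthogonal for the nondegenerate trace form.

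From (5.7) and (5.8), $r\ge\dim\mathfrak h$. This proves (I). In particular we have the following values.

| System | Minimal number of nonlocal variables |
|---|---|
| (2.10), $\epsilon=0$, $\kappa=0$ (Hisakado) | $0$ |
| (2.10), $\epsilon=0$, $\kappa\ne0$ (includes the first CLL system) | $1$ |
| (2.10), $\epsilon=1$, $\kappa=-1/N$ | $N^2-1$ |
| (2.10), $\epsilon=1$, $\kappa\ne-1/N$ (includes KN and the second CLL system) | $N^2$ |
| $p\times q$ CLL system, $Q_t=Q_{xx}-2QRQ_x$ | $p^2$ |
| $p\times q$ KN system | $p^2+q^2-1$ |
| KN system (2.8) | $\dim\mathfrak g_0$ |

## 6 Quadratures

Suppose that the $w_i$ are quadratures. Call a vertical derivation *triangular* if each coefficient $Z_i$ is independent of $w_i,\dots,w_r$.

Triangular derivations form a Lie algebra which is stable under commutation with $D$ and the $\partial_k$. Also $[\partial_k,D]-\partial_{k-1}$ is triangular. Hence the derivations $Z$ in (5.2) are triangular. If two triangular derivations have vanishing first $l$ coefficients, their commutator has vanishing first $l+1$ coefficients. So the $r$-th derived algebra of this Lie algebra is zero.

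We use the construction of section 5 with $z=0$. The operators $Z-A(e,f)$ generate a subalgebra of $\mathcal L$ which projects onto $\mathfrak h$. Its $r$-th derived algebra has no vertical part, so it is the $r$-th derived algebra of $\mathfrak h$. It follows that $\mathcal L$ contains a Levi subalgebra $\mathfrak s$ of $\mathfrak h$, acting by constant matrices.

Let a subspace of $F^n$ be stable under $D-A$. Choose $m$ larger than the differential order of a basis. Then the subspace is stable under all the generators of $\mathcal L$, and hence under $\mathfrak s$. Thus a composition series of $D-A$ is a filtration by $\mathfrak s$-modules.

The radical of $\mathfrak h$ acts by scalars on an irreducible $\mathfrak h$-module. Such a module is therefore irreducible under $\mathfrak s$, and remains so over $F$. Consequently $D-A$ has a composition factor of dimension at least $\mu$.

On the other hand, a composition series of $\hat W$ under $\hat{\mathfrak h}$ gives a filtration of $F^n$ stable under $D-\hat A$. All composition factors of $D-\hat A$ therefore have dimension at most $\hat\mu$. This also holds when $\hat A=0$. By (4.6), $\mu\le\hat\mu$.

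For (2.9) we have $\mu=p^{\epsilon_1}q^{\epsilon_2}$, so this number must agree if there are MT by quadratures in both directions.

Conversely, the trace of (2.4) shows that $\rho$ is a conserved density. By the construction in section 2, a change of $\kappa$ multiplies $Q$ and $R$ by reciprocal powers of $\exp\int\rho\,dx$. This is one quadrature. If $p=q$, transposition exchanges $\epsilon_1$ and $\epsilon_2$. If $p=1$ or $q=1$, the corresponding $\epsilon_i$ is absorbed into $\kappa$. These account for all coincidences of $\mu$, and (II) is proved.

For $p,q\ge2$ there are four classes when $p\ne q$, and three when $p=q$. The vector systems (2.10) with $N\ge2$ form exactly two classes, $\epsilon=0$ and $\epsilon=1$. No finite number of quadratures takes the coupled KN system to Hisakado's system, to the first CLL system, or to the coupled NLS system.

## 7 Local Miura Transformations

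Let $Q$ be a column and $R$ a row with $N\ge2$ components, and $\rho=RQ$. Give $Q,R$ weight $\frac12$ and $D$ weight one. The homogeneous polynomial systems (3.1) invariant under $Q\to gQ$, $R\to Rg^{-1}$ are

$$\begin{aligned}
Q_t&=Q_{xx}+\alpha\rho Q_x+\beta(RQ_x)Q+\gamma(R_xQ)Q+\theta\rho^2Q,\\
-R_t&=R_{xx}+\alpha'\rho R_x+\beta'(R_xQ)R+\gamma'(RQ_x)R+\theta'\rho^2R.
\end{aligned}\tag{7.1}$$

We do not assume integrability. Suppose that (7.1) has a local MT to the vector system (2.1).

Here $A=-\frac12(\alpha\rho+\beta QR)$. We use the construction of section 5 with $z=0$ and $\Gamma=P_0$. In this case (5.6) needs only $A'\in\mathfrak n$. Since $r=0$, (5.2) and (5.6) show that every $A(e,f)$ is nilpotent. For $fe=1$ its eigenvalues are $-\alpha/2$ and $-(\alpha+\beta)/2$. Thus $\alpha=\beta=0$.

The exchange $Q\leftrightarrow R^{\top}$, $t\to-t$ preserves (2.1) and the form of (7.1). It gives $\alpha'=\beta'=0$.

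We can now apply (4.8). From (4.1),

$$\mathrm{tr}\,B=(N+1)\gamma R_xQ+\bigl((N+2)\theta-\tfrac12\gamma\gamma'\bigr)\rho^2,\qquad \mathrm{tr}\,\hat B=2(N+1)vu. \tag{7.2}$$

We write $\equiv$ for equality modulo $DF$. The exchange leaves $vu$ unchanged. Subtracting the two versions of (4.8), we obtain

$$(N+1)(\gamma R_xQ-\gamma'RQ_x)+(N+2)(\theta-\theta')\rho^2\equiv0.$$

The variational derivative with respect to $Q$ must vanish. This gives $\gamma'=-\gamma$ and $\theta'=\theta$.

With these values,

$$\rho_t=\bigl(RQ_x-R_xQ+\tfrac12\gamma\rho^2\bigr)_x.$$

Put $H=(R_xQ)^2-(RQ_x)^2$. Integration by parts gives

$$D_t(\rho^2)\equiv2H,\qquad D_t(R_xQ)\equiv R_xQ_t-R_tQ_x\equiv\gamma H.$$

Substituting in (7.2), we find

$$D_t\,\mathrm{tr}\,B\equiv(N+2)(\gamma^2+2\theta)H.$$

Since $vu$ is a conserved density of (2.1), (4.8) requires this to be a total derivative. A total derivative of first order is affine in $Q_x,R_x$, and $H$ is not. Therefore $\theta=-\gamma^2/2$.

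If $\gamma=0$ the system is linear. Otherwise $Q=(2/\gamma)U$, $R=V$ turns it into (2.3), which has the MT (2.2). This proves (III).

## 8 Concluding Remarks

Hisakado's statement that the coupled KN system has no MT to the coupled NLS system has been proved in a sharp form. Every such transformation needs $N^2$ nonlocal variables, whatever its order, and for $N\ge2$ they cannot all be quadratures. The system obtained from the DS Bäcklund chain is the only nonlinear member of (7.1) that needs none.

Both conditions in (4.7) enter the exact count. The condition $A'\in\mathfrak n$ alone would give only $r\ge N(N+1)/2$ for the KN system. The condition $B'\in\mathfrak p$ supplies the remaining $N(N-1)/2$.

The invariant (4.6) does not use a Lax pair and applies to every system (3.1). Throughout, we have assumed that transformations are analytic and keep $x,t$ fixed. Reciprocal transformations, and the corresponding problem for the DS system in $2+1$ dimensions, are not covered.
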